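\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\newtheorem*{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\pos}{pos}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Wl}{W_{\mathrm{long}}}
\newcommand{\Ws}{W_{\mathrm{short}}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Isomorphisms and automorphisms of Deligne--Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the isomorphisms between Deligne--Lusztig varieties $X(w)$ and compute their automorphism groups. The element $w$ is arbitrary, and the result covers all reductive groups over finite fields and all simple Suzuki and Ree groups. This extends theorems of R\'emy, Thuillier and Werner on Drinfeld half-spaces and of Muller on Coxeter varieties. We also treat the torus coverings of $X(w)$ for simply connected groups.
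\end{abstract}

\maketitle

\section{Introduction}

Deligne--Lusztig varieties were introduced in \cite{DL} for the sake of their cohomology, but they are also notable as varieties with many symmetries. In dimension one they give the Hermitian, Suzuki and Ree curves, whose automorphism groups are classical \cite{Sti,Henn,HP}. In higher dimension, Dat, Orlik and Rapoport \cite[p.~338]{DOR} asked for the automorphism group of the Drinfeld half-space over a finite field. This was answered by R\'emy, Thuillier and Werner \cite{RTW}, and recently Muller \cite{Mu} extended the answer to varieties of Coxeter type, under a restriction on the field. Here we solve the problem for arbitrary Weyl group elements, and we decide more generally when two Deligne--Lusztig varieties are isomorphic.

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $G$ be a connected reductive $k$-group with a Steinberg endomorphism $F$. For $w$ in the Weyl group $W$, the variety $X(w)$ consists of the Borel subgroups which are in relative position $w$ with their image under $F$. There is no loss in assuming that $G$ is semisimple and simply connected, and that $w$ has \emph{full support}, i.e., lies in no proper $F$-stable standard parabolic subgroup of $W$ (cf.\ Section \ref{ss:DL}). Write $\Omega_{F,w}$ for the group of diagram automorphisms which commute with $F$ and fix $w$. The two most explicit cases of our main result are as follows.

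\begin{introthm}[Corollaries \ref{cor:Fq} and \ref{cor:simple}]
Let $w$ and $w'$ have full support.
\begin{itemize}
\item[(i)] Suppose that $(G,F)$ and $(G',F')$ are groups over $\bF_q$, and that the Dynkin diagram of $G$ has no edge of multiplicity $q$. Then every isomorphism $X(w)\to X(w')$ comes from a unique isomorphism $(G,F,w)\to(G',F',w')$. In particular,
\[
\Aut X(w)=G_\ad^F\rtimes\Omega_{F,w}.
\]
\item[(ii)] Suppose that $G$ is simple and that $G^F$ is not ${}^2B_2(2)$, ${}^2G_2(3)$ or ${}^2F_4(2)$. Then the displayed formula holds with exactly five exceptions: one element $w$ for $\mathrm{Sp}_4(2)$, one for $G_2(3)$ and three for $F_4(2)$. In these cases $G^F$ has index two in $\Aut X(w)$.
\end{itemize}
\end{introthm}

Both parts follow from Theorem \ref{thm:main}, which has no restriction on $q$ and no list of exceptions. It identifies the isomorphisms $X(w)\to X(w')$ with the isomorphisms between two explicit triples, obtained by a refinement of the restriction of scalars to $\bF_p$. Its only hypothesis on $F$, Condition \eqref{cond}, holds for every Frobenius endomorphism. The three smallest Suzuki and Ree groups violate it, and we do not treat them.

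Our proof starts from the differential forms of top degree on $X(w)$ which are fixed by the Cartier operator. We show that they span the Steinberg module, so that the embedding of $X(w)$ into the projective space of this module is intrinsic. The point is that the quotient of $X(w)$ by a Sylow $p$-subgroup of $G^F$ contains a dense torus, on which such a form must be translation invariant. This torus goes back to Lusztig \cite{Lu} for Coxeter elements, and appears for general $w$ in \cite{Du}. We also need Hansen's formula for the canonical bundle \cite{Ha}. The Steinberg module was previously found in the logarithmic forms on the Drinfeld half-space by Grosse-Kl\"onne \cite{GK}, and in the mod $p$ cohomology of the varieties $X(w)$ for $\mathrm{GL}_n$ by Wang \cite{Wa}.

Next, as in \cite{Mu}, we let isomorphisms act on the boundary strata and hence on the building of $G^F$. In the Coxeter case the closure of $X(w)$ is smooth, its strata correspond to the simplices of the building, and \cite{Mu} recovers $w$ from self-intersection numbers of curves. For general $w$ the closure can be singular and there are more strata. We instead reconstruct the finite group from $X(w)$, and then recover $w$ by applying Schur's lemma to the Steinberg module.

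The theorem shows that $X(w)$ is a much finer invariant than its \'etale topos. Cyclic shifts of $w$ give universally homeomorphic varieties \cite[1.6]{DL}, but in the situation of (i) these are isomorphic only when a diagram automorphism relates them. In characteristics $2$ and $3$ we obtain exceptional isomorphisms, for instance between varieties of types $B_n$ and $C_n$ over $\bF_2$. The method also determines the isomorphisms between the torus coverings of the varieties $X(w)$ (Theorem \ref{thm:cover}). The analogous isomorphism problem for Schubert varieties was solved by Richmond and Slofstra \cite{RS}.

\section{Setup and preliminaries}

\subsection{Notation}
Varieties are reduced, and all morphisms are over $k$. We write $\bP(M)$ for the space of lines in a vector space $M$.

Throughout, $G$ is a non-trivial simply connected semisimple group. We call it \emph{simple} if its Dynkin diagram is connected. Let $\cB$ be its flag variety, $(W,S)$ its Weyl group, $\ell$ the length function and $\le$ the Bruhat order. We write $\pos(gB,hB)=w$ if $g^{-1}h\in BwB$, and $\cO(w)\subseteq\cB\times\cB$ for the set of such pairs. If $\ell(ab)=\ell(a)+\ell(b)$, then $\cO(a)\times_\cB\cO(b)\cong\cO(ab)$. In general, if $\pos(x,x')=a$ and $\pos(x',x'')=b$, then
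\begin{equation}\label{eq:triangle}
\ell(\pos(x,x''))\le\ell(a)+\ell(b),\quad\text{with equality only if }\pos(x,x'')=ab.
\end{equation}
For $I\subseteq S$, let $\pi_I\colon\cB\to G/P_I$ be the projection, and let ${}^IW$ be the set of elements $u$ of minimal length in $W_Iu$.

For a weight $\mu$, let $\cL(\mu)$ be the corresponding line bundle on $\cB$, normalized so that regular dominant weights give ample bundles. Thus $\omega_\cB=\cL(-2\rho)$, where $\rho$ is the sum of the fundamental weights $\varpi_s$.

\subsection{Isogenies}\label{ss:isog}
An isogeny $f\colon G\to G'$ induces an isomorphism of Coxeter groups $W\to W'$, again denoted by $f$. It also determines powers $q_s$ of $p$ such that $f\circ\alpha_s^\vee=q_s\alpha_{f(s)}^\vee$. On the root subgroup of any root conjugate to $\alpha_s$, it has degree $q_s$.

A simple simply connected group $H$ is called \emph{special} if its Dynkin diagram has an edge of multiplicity $p$. We define the \emph{elementary isogeny} $H\to H^{[1]}$ as follows.
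\begin{itemize}
\item If $H$ is not special, it is the relative $p$-Frobenius, so that all $q_s$ equal $p$.
\item If $H$ is special, it is the special isogeny onto the simply connected group of dual type. It has $q_s=1$ for long and $q_s=p$ for short simple roots, and it exchanges long and short roots. We write $w\mapsto w^*$ for its effect on Weyl groups.
\end{itemize}
In the special case, $\Wl$ and $\Ws$ denote the subgroups generated by the long and by the short \emph{simple} reflections.

Iterating gives isogenies $H\to H^{[j]}$, $h\mapsto h^{[j]}$, which are functorial for isomorphisms. If $H$ is special, then $H\to H^{[2]}$ is the relative Frobenius. By the isogeny theorem \cite[9.6]{Sp}, any isogeny $H\to H'$ of simple simply connected groups factors uniquely as $H\to H^{[n]}\cong H'$. We call $n$ its \emph{height}. Heights add under composition.

\subsection{Finite groups of Lie type}\label{ss:finite}
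Let $F$ be a Steinberg endomorphism of $G$, that is, an isogeny $G\to G$ with $G^F$ finite. The pair $(G,F)$ is a product over the $F$-orbits of simple factors, and on each of these some power of $F$ is a Frobenius endomorphism. We fix an $F$-stable Borel subgroup $B=TU$ with $F$-stable maximal torus $T$, and we let $U^-$ be opposite to $U$.

The set $\cB^F$ is the set of chambers of a thick spherical building $\Delta$. Its residues are the sets $R^F$, where $R$ is an $F$-stable fiber of $\pi_J$ and $J\subseteq S$ is $F$-stable. Its irreducible factors correspond to the $F$-orbits of simple factors of $G$. For $c\in\cB^F$, let $U_c$ be the unipotent radical of the Borel subgroup $c$. The group $U_c^F$ is a Sylow $p$-subgroup of $G^F$, and acts simply transitively on the chambers opposite to $c$. As $G$ is simply connected, the groups $U_c^F$ generate $G^F$ \cite[12.4]{St}. We denote by $\Gamma=\Gamma(G,F)$ the image of $G^F$ in $G_\ad$.

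We need the classification of isomorphisms between these finite groups in the following form, see \cite[Thms.~2.2.10, 2.5.1, 2.5.4]{GLS}.

\begin{thm}\label{thm:GLS}
Let $H,H'$ be simple simply connected $k$-groups with Steinberg endomorphisms $E,E'$. Every isomorphism $\Gamma(H,E)\to\Gamma(H',E')$ is induced by an isogeny $\zeta\colon H\to H'$ with $\zeta E=E'\zeta$.
\end{thm}

Indeed, in a fixed characteristic the only non-isomorphic pairs with isomorphic finite groups are $B_n(2^a)$ and $C_n(2^a)$, which are related by the special isogeny. Moreover, every automorphism is a product of inner, diagonal, field and graph automorphisms.

\subsection{The Steinberg module}
Let $M$ be the simple $G$-module of highest weight
\[
\lambda=\rho\circ F-\rho=\sum_{s\in S}(q_s-1)\varpi_s,
\]
where the $q_s$ are attached to $F$. Its restriction to $G^F$ is the Steinberg module. It is irreducible and has dimension $|U^F|$, see \cite[13.3]{St} and \cite[\S2.8]{GLS}. Sending a Borel subgroup to the line it stabilizes defines a $G$-equivariant morphism
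\[
e\colon\cB\to\bP(M).
\]
On points, the fibers of $e$ are those of $\pi_I$, where $I=\{s\in S\colon q_s=1\}$.

\begin{lm}\label{lm:scalar}
The lines $e(c)$, $c\in\cB^F$, span $M$. An endomorphism of $M$ which stabilizes each of them is a scalar.
\end{lm}
\begin{proof}
The first claim follows from irreducibility. Hence the algebra of all endomorphisms stabilizing these lines is diagonalizable, and each of its weight spaces is spanned by the lines $e(c)$ it contains. The group $G^F$ normalizes this algebra and is transitive on $\cB^F$, so it permutes the weight spaces transitively. Their number therefore divides both $\dim M$, which is a power of $p$, and $|\cB^F|$, which is prime to $p$. So there is only one weight space.
\end{proof}

\subsection{Logarithmic forms}
Let $X$ be a smooth irreducible variety of dimension $r$. The Cartier operator $C$ is a $p^{-1}$-linear endomorphism of $\omega_X$, compatible with \'etale pull-back (cf.\ \cite[\S1.3]{BK}). Consider the $\bF_p$-vector space
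\[
\Lambda(X)=\{\eta\in H^0(X,\omega_X)\colon C\eta=\eta\}.
\]
The map $\Lambda(X)\otimes_{\bF_p}k\to H^0(X,\omega_X)$ is injective, as one sees by applying $C$ to a shortest linear relation. A generically \'etale morphism $X'\to X$ of smooth irreducible varieties induces an injection $\Lambda(X)\to\Lambda(X')$.

On the torus $\Gm^r$, put $\eta_0=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_r}{t_r}$. Then $C(\sum_m a_mt^m\eta_0)=\sum_m a_{pm}^{1/p}t^m\eta_0$, so a fixed form satisfies $a_{pm}=a_m^p$ for all $m\in\mathbb Z^r$. Since the sum is finite, we get
\begin{equation}\label{eq:torus}
\Lambda(\Gm^r)=\bF_p\,\eta_0.
\end{equation}

\begin{lm}\label{lm:bound}
Let a finite $p$-group $P$ act on $X$, and suppose that some dense $P$-stable open subset of $X$ is a $P$-torsor over $\Gm^r$. Then $\dim\Lambda(X)\le|P|$.
\end{lm}
\begin{proof}
By \'etale descent and \eqref{eq:torus}, we have $\dim\Lambda(X)^P\le1$. Choose a linear form $\xi$ on $\Lambda(X)$ which is injective on $\Lambda(X)^P$. The kernel of $\eta\mapsto(\xi(g\eta))_{g\in P}$ is an $\bF_p[P]$-module without non-zero invariants, hence it is zero.
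\end{proof}

\subsection{A condition on $F$}\label{ss:cond}
Our results will be proved under the assumption
\begin{equation}\label{cond}
q_s>1\quad\text{for all }s\in S.
\end{equation}
It holds whenever $F$ is the Frobenius endomorphism of an $\bF_q$-structure. For simple $G$ it fails only for ${}^2B_2(2)$, ${}^2G_2(3)$ and ${}^2F_4(2)$. It is inherited by $F$-stable standard Levi subgroups.

By Weyl's dimension formula, $H^0(\cB,\cL(\lambda))$ has dimension $|U^F|$, so it is the dual $M^\vee$ of $M$. Under \eqref{cond} the bundle $\cL(\lambda)$ is ample, hence very ample \cite[II.8.5]{Ja}. Therefore $e$ is a closed immersion.

\section{The isomorphism problem}

\subsection{The varieties $X(w)$ and $Y(\dot w)$}\label{ss:DL}
For $w\in W$ with a lift $\dot w\in N_G(T)$, put
\[
X(w)=\{x\in\cB\colon\pos(x,Fx)=w\},\qquad
Y(\dot w)=\{gU\in G/U\colon g^{-1}F(g)\in U\dot wU\}.
\]
We recall some facts from \cite[\S1]{DL}, \cite[\S2.3]{DMR} and \cite{BR}. The variety $X(w)$ is smooth of pure dimension $\ell(w)$, and its closure in $\cB$ is $\overline X(w)=\coprod_{v\le w}X(v)$. The map $Y(\dot w)\to X(w)$ is a torsor under the abelian group $T^{wF}=\{t\in T\colon\dot wF(t)\dot w^{-1}=t\}$, whose order is prime to $p$. Up to isomorphism, this torsor does not depend on $\dot w$.

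The \emph{support} of $w$ is the smallest $F$-stable $J\subseteq S$ with $w\in W_J$. The connected components of $X(w)$ are its intersections with the $F$-stable fibers of $\pi_J$. Each is isomorphic to the variety attached to $w$ in the Levi subgroup of type $J$. Thus the case of full support $J=S$ determines all isomorphisms in general. For example, $\Aut X(w)$ is the wreath product of the automorphism group of one component with a symmetric group.

\begin{Def}
A triple $(G,F,w)$ is \emph{admissible} if $F$ satisfies \eqref{cond} and $w$ has full support. An \emph{isomorphism} $(G,F,w)\to(G',F',w')$ of triples, admissible or not, is an isomorphism $\theta\colon G\to G'$ with $\theta F=F'\theta$ and $\theta(w)=w'$.
\end{Def}

Such a $\theta$ induces an isomorphism $X(w)\to X(w')$, which we call \emph{standard}. A choice of an $F$-stable pinning gives $\Aut(G,F,w)=G_\ad^F\rtimes\Omega_{F,w}$. Here $\Omega_{F,w}$ is the group of automorphisms of the Dynkin diagram which commute with $F$, preserve the numbers $q_s$ and fix $w$.

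\subsection{Unfolding}\label{ss:unfold}
Let $(G,F,w)$ be admissible. For a simple factor $H$ of $G$, let $n_H$ be the height of $F\colon H\to F(H)$, so that $F$ identifies $H^{[n_H]}$ with $F(H)$. Condition \eqref{cond} says that $n_H\ge1$, and that $n_H\ge2$ if $H$ is special. Put
\[
\wt G=\prod_H\ \prod_{j=0}^{n_H-1}H^{[j]}.
\]
We say that the factor $H^{[j]}$ has \emph{level} $j$. Let $\wt F$ be the endomorphism of $\wt G$ which maps each $H^{[j]}$ to $H^{[j+1]}$ by the elementary isogeny. Define $\iota\colon G\to\wt G$ on the factor $H$ by $h\mapsto(h^{[j]})_j$. Then
\begin{equation}\label{eq:iota}
\iota(g)^{-1}\wt F(\iota(g))\ \text{ equals $g^{-1}F(g)$ in level $0$, and $1$ in the other levels.}
\end{equation}
Any fixed point of $\wt F$ lies in the image of $\iota$. Hence $\iota$ identifies $G^F$ with $\wt G^{\wt F}$, and $\wt F$ is a Steinberg endomorphism. The same holds for the adjoint groups.

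We regard $W$ as the level $0$ part of the Weyl group $\wt W$ of $\wt G$. Let $I$ be the set of simple reflections of $\wt W$ for which $\wt F$ has $q_s=1$. These are the long simple reflections of the special factors. Write
\[
w=yv\quad\text{with }y\in\wt W_I,\ v\in{}^I\wt W,\qquad\text{and put}\qquad u=v\wt F(y).
\]
Both $y$ and $v$ lie in level $0$, while $\wt F(y)$ is a product of short simple reflections of level $1$. Consequently
\begin{equation}\label{eq:u}
u\in{}^I\wt W\qquad\text{and}\qquad\ell(u)=\ell(v)+\ell(y)=\ell(w).
\end{equation}

\begin{Def}
The triple $(\wt G,\wt F,u)$ is the \emph{unfolding} of $(G,F,w)$.
\end{Def}

If $G$ is defined over $\bF_q$ and has no special factor, then $\wt G$ is its restriction of scalars to $\bF_p$, and $u=w$. In Proposition \ref{prop:unfold} we construct a canonical isomorphism $\sigma$ from $X(w)$ to the Deligne--Lusztig variety $X(u)$ of $(\wt G,\wt F)$.

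\subsection{Main result}

\begin{quest}\label{quest}
What are the isomorphisms $X(w)\to X(w')$? In particular, is every automorphism of an irreducible $X(w)$ standard?
\end{quest}

\begin{rem}
The automorphism group was known in the following cases.
\begin{itemize}
\item[(i)] For $\ell(w)=1$, by the results on curves in \cite{Sti,Henn,HP}.
\item[(ii)] For the Drinfeld half-space, by \cite{RTW}. Langer \cite{La} gave an approach through the log canonical bundle.
\item[(iii)] For Coxeter elements of groups over $\bF_q$ whose Dynkin diagram has no edge of multiplicity $q$, by \cite[Thm.~A]{Mu}. The two Coxeter surfaces of $\mathrm{Sp}_4(2)$ are treated in \cite[\S6]{Mu}, and one of them has non-standard automorphisms.
\end{itemize}
\end{rem}

We answer Question \ref{quest} as follows.

\begin{thm}\label{thm:main}
Let $(G,F,w)$ and $(G',F',w')$ be admissible triples. Then $\theta\mapsto\sigma'^{-1}\theta\sigma$ is a bijection from the set of isomorphisms $(\wt G,\wt F,u)\to(\wt G',\wt F',u')$ onto the set of isomorphisms of varieties $X(w)\to X(w')$. In particular,
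\[
\Aut X(w)\cong G_\ad^F\rtimes\Omega_{\wt F,u}.
\]
\end{thm}

In the next three statements, the triples are again admissible.

\begin{cor}\label{cor:Fq}
Suppose that $F$ and $F'$ are the Frobenius endomorphisms of $\bF_q$-structures, and that the Dynkin diagram of $G$ has no edge of multiplicity $q$. Then every isomorphism $X(w)\to X(w')$ comes from a unique isomorphism $(G,F,w)\to(G',F',w')$.
\end{cor}

\begin{cor}\label{cor:simple}
Suppose that $G$ and $G'$ are simple.
\begin{itemize}
\item[(i)] There is a non-standard isomorphism $X(w)\to X(w')$ if and only if the following three conditions hold:
\begin{itemize}
\item[(a)] $G$ is special, and $w=yv$ with $y\in\Wl$ and $v\in\Ws$;
\item[(b)] $F$ is the Frobenius endomorphism of an $\bF_p$-structure, or else $G^F$ is a Suzuki or Ree group and one of $y,v$ is trivial;
\item[(c)] $(G',F',w')\cong(G^{[1]},F^{[1]},v^*y^*)$, where $F^{[1]}$ is induced by $F$.
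\end{itemize}
\item[(ii)] We have $\Aut X(w)=G_\ad^F\rtimes\Omega_{F,w}$, unless $G^F$ is $\mathrm{Sp}_4(2)$, $G_2(3)$ or $F_4(2)$ and $w=yy^*$ with $y\in\Wl$. Here $*$ is the non-trivial symmetry of the Coxeter diagram. In these cases $\Aut X(w)\cong G^F\rtimes\mathbb Z/2$.
\end{itemize}
\end{cor}

Since $w$ has full support, there is one choice of $y$ in (ii) for $\mathrm{Sp}_4(2)$, one for $G_2(3)$, and there are three for $F_4(2)$. The first case is Muller's example.

\begin{thm}\label{thm:cover}
Every isomorphism $Y(\dot w)\to Y(\dot w')$ lies over an isomorphism $X(w)\to X(w')$, and every isomorphism $X(w)\to X(w')$ lifts. In particular, there is an exact sequence
\[
1\to T^{wF}\to\Aut Y(\dot w)\to\Aut X(w)\to1.
\]
\end{thm}

The two theorems are proved in Section \ref{sec:proof}.

\section{Reductions}

In this section we construct $\sigma$ and reduce the two corollaries to Theorem \ref{thm:main}.

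\subsection{Passing to the unfolding}
The cyclic shift of \cite[1.6]{DL} is in general purely inseparable. We need a case in which it is an isomorphism.

\begin{lm}\label{lm:shift}
Let $F$ be any Steinberg endomorphism and $I=\{s\colon q_s=1\}$. Let $y\in W_I$ and $v\in W$ satisfy $\ell(yv)=\ell(vF(y))=\ell(y)+\ell(v)$. Then there is a canonical $G^F$-equivariant isomorphism $X(yv)\to X(vF(y))$ which commutes with $\pi_I$. It lifts to an isomorphism $Y(\dot y\dot v)\to Y(\dot vF(\dot y))$.
\end{lm}
\begin{proof}
For $x\in X(yv)$, let $x'$ be the unique point with $\pos(x,x')=y$ and $\pos(x',Fx)=v$. Since $\pos(Fx,Fx')=F(y)$, we have $x'\in X(vF(y))$. The morphism $x\mapsto x'$ is equivariant and commutes with $\pi_I$.

To invert it, consider
\[
\beta\colon\cO(y)\to\{(x'',x')\colon\pos(x'',Fx')=F(y)\},\qquad(x,x')\mapsto(Fx,x').
\]
This is a morphism of $G$-homogeneous bundles over the second factor. Over the base point it is the map $By^{-1}B/B\to BF(y)^{-1}B/B$ induced by $F$. The source is a product of root subgroups of the Levi subgroup of type $I$, and $F$ has degree one on each of them. So $\beta$ is an isomorphism. Given $x'\in X(vF(y))$, let $x''$ be the point with $\pos(x',x'')=v$ and $\pos(x'',Fx')=F(y)$. Then the first component of $\beta^{-1}(x'',x')$ gives the inverse morphism.

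The lift sends $gU$ to the unique $g'U$ with $g^{-1}g'\in U\dot yU$ and $g'^{-1}F(g)\in U\dot vU$. It is equivariant for the isomorphism $t\mapsto\dot y^{-1}t\dot y$ between the two finite tori. Being a morphism of torsors over an isomorphism, it is an isomorphism.
\end{proof}

\begin{prop}\label{prop:unfold}
Let $(G,F,w)$ be admissible, and let $\wt M$, $\wt e$ be attached to $(\wt G,\wt F)$. Then $\iota^*\wt M\cong M$. There is a canonical $G^F$-equivariant isomorphism $\sigma\colon X(w)\to X(u)$ with $\wt e\circ\sigma=e$, and it lifts to an isomorphism $Y(\dot w)\to Y(\dot u)$. In particular, $\wt e$ is injective on $X(u)$.
\end{prop}
\begin{proof}
The module $\iota^*\wt M$ is irreducible already under $G^F$. By \eqref{eq:iota}, the highest weight $\wt\rho\circ\wt F-\wt\rho$ of $\wt M$ pulls back to $\lambda$. Thus $\iota^*\wt M\cong M$, and $\wt e\circ\iota=e$ for the induced closed immersion $\iota\colon\cB\to\wt\cB$.

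Regarded in $\wt W$, the element $w$ is trivial in all positive levels. So a point $\wt x$ satisfies $\pos(\wt x,\wt F\wt x)=w$ if and only if $\wt x=\iota(x)$ with $\pos(x,Fx)=w$. Hence $\iota$ identifies the varieties $X(w)$ of $G$ and of $\wt G$, and likewise the varieties $Y(\dot w)$. We define $\sigma$ as $\iota$ followed by the isomorphism of Lemma \ref{lm:shift}, which applies by \eqref{eq:u}. As $\wt e$ factors through $\pi_I$, we have $\wt e\circ\sigma=e$. The last claim holds because $e$ is injective.
\end{proof}

\subsection{Deduction of the corollaries}
Unfolding is functorial for isomorphisms of triples. Conversely, $(G,F,w)$ is recovered from its unfolding together with the set of factors of level $0$. Indeed, $n_H$ is the first return time of $H$ to this set under $\wt F$, we have $F=\wt F^{n_H}$ on $H$, and the parts of $u$ in levels $0$ and $1$ are $v$ and $\wt F(y)$. So, under the bijection of Theorem \ref{thm:main}, the standard isomorphisms correspond exactly to those $\theta$ which preserve levels.

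\begin{proof}[Proof of Corollary \ref{cor:Fq}]
Write $q=p^f$, let $\theta$ be an isomorphism of the unfoldings, and fix an $\wt F$-orbit of simple factors. On this orbit and on its image, all heights $n_H$ have the same value $n$. We have $n=f$ in the non-special case. In the special case $n=2f$, and $n\ge4$ by hypothesis. Since $\wt F$ raises levels by $1$ modulo $n$, the map $\theta$ shifts the levels on this orbit by a constant $a\in\mathbb Z/n$.

The element $u$ is non-trivial on some factor of level $0$ in the orbit. In the non-special case this is because $w$ has full support. In the special case $F$ preserves root lengths, so full support forces $w$, and hence $v$, to involve a short simple reflection from the orbit.

Now $\theta(u)=u'$. In the non-special case $u'$ lives in level $0$, so $a=0$. In the special case $u'$ lives in levels $0$ and $1$, so $a\in\{0,1\}$. By symmetry $-a\in\{0,1\}$, and $n\ge4$ gives $a=0$.
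\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:simple}]
If the unfoldings are isomorphic, then $F$ and $F'$ have the same height $n$, and an isomorphism $\theta$ shifts levels by some $a\in\mathbb Z/n$. Suppose that $a\ne0$. As in the previous proof, $G$ is then special. With the notation of Section \ref{ss:unfold},
\[
u=(v,y^*,1,\dots,1),\qquad u'=(v',y'^*,1,\dots,1).
\]

If $v\ne1$ and $v'\ne1$, then $a=1=-a$. So $n=2$, which means that $F$ is a Frobenius endomorphism over $\bF_p$. We get $\theta(v)=y'^*$ and $\theta(y^*)=v'$. Thus $v\in\Ws$, and the restriction of $\theta$ to level $1$ is an isomorphism $(G^{[1]},F^{[1]},v^*y^*)\to(G',F',w')$.

If $v=1$, then $w\in\Wl$ has full support, so $G^F$ is a Suzuki or Ree group. The only non-trivial component of $u$ lies in level $1$. As $a\ne0$, that of $u'$ lies in level $0$. Thus $\theta$ restricts to an isomorphism $(G^{[1]},F^{[1]},y^*)\to(G',F',w')$. The case $v'=1$ is symmetric and gives $y=1$ and $v\in\Ws$. Condition (c) then follows since $(G^{[2]},F^{[2]},w^{**})\cong(G,F,w)$ for any special simple $G$.

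Conversely, in each of these three cases the indicated rotation of the factors is an isomorphism of the unfoldings with $a\ne0$. This proves (i).

For (ii), take the two triples equal. Then $v=v'$, so only the first case can occur. By (c) we have $G\cong G^{[1]}$, so $G$ has type $B_2$, $G_2$ or $F_4$, and $yv=v^*y^*$, that is, $v=y^*$. In this situation $\Omega_{\wt F,u}$ is generated by the exchange of the two factors of $\wt G$.
\end{proof}

\section{Logarithmic forms on $X(w)$}\label{sec:forms}

In this section $(G,F,w)$ is admissible, $X=X(w)$ and $r=\ell(w)$. We show that the immersion $e\colon X\to\bP(M)$ depends only on the variety $X$.

\subsection{The log canonical bundle}
Fix a reduced expression $w=s_1\cdots s_r$, and put
\[
\widehat\cO=\{(x_0,\dots,x_r)\in\cB^{r+1}\colon\pos(x_{i-1},x_i)\in\{1,s_i\}\},\qquad
\widehat X=\{x_r=Fx_0\}\subseteq\widehat\cO.
\]
On both varieties, let $D_i$ be the divisor $x_{i-1}=x_i$, and let $D=\sum_iD_i$. The differential of $F$ on $\cB$ vanishes by \eqref{cond}. Hence the equation $x_r=Fx_0$ is transversal to $\widehat\cO$ and to every intersection of the $D_i$. So $\widehat X$ is smooth and projective, $D$ has simple normal crossings, and $x_0$ identifies $\widehat X\smallsetminus D$ with $X$, as in \cite[9.11]{DL}. In particular $\widehat X$ is irreducible. The following formula is due to Hansen \cite[Prop.~1]{Ha}. We include the argument to cover our class of endomorphisms $F$.

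\begin{lm}\label{lm:canonical}
There is a $G^F$-equivariant isomorphism $\omega_{\widehat X}(D)\cong x_0^*\cL(\lambda)$.
\end{lm}
\begin{proof}
Write $\cL_i=x_i^*\cL(\rho)$. Via $x_0$, the variety $\widehat\cO$ is a tower of $\bP^1$-bundles over $\cB$, and $D_i$ is a section of the $i$-th step. Let $\omega_i$ be the relative canonical bundle of this step. Then $\omega_i(D_i)\otimes\cL_i$ has degree $0$ on the fibers and restricts to $\cL_{i-1}$ on $D_i$. Thus $\omega_i(D_i)\cong\cL_{i-1}\otimes\cL_i^{-1}$. Together with $\omega_\cB=\cL(-2\rho)$ this gives $\omega_{\widehat\cO}(D)\cong\cL_0^{-1}\otimes\cL_r^{-1}$.

The normal bundle of $\widehat X$ in $\widehat\cO$ is $x_r^*T_\cB$, with determinant $\cL_r^2$. By adjunction, $\omega_{\widehat X}(D)\cong\cL_0^{-1}\otimes\cL_r=x_0^*\cL(\rho\circ F-\rho)$. The isomorphism is unique up to a scalar, hence equivariant up to a character $G^F\to k^\times$. This character is trivial, because $G^F$ is generated by $p$-groups.
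\end{proof}

\subsection{A quotient containing a torus}\label{ss:quotient}
Let $P=(U^-)^F$, and identify $U^-$ with the big cell $U^-B/B$. Let $\widehat X^\circ\subseteq\widehat X$ be the open subset where $x_0\in U^-$, and let
\[
Z=\{(z_0,\dots,z_r)\in\widehat\cO\colon z_0=B,\ z_r\in U^-\},
\]
an open subset of a Bott--Samelson variety. Writing $x_0=gB$ with $g\in U^-$, we obtain a morphism
\[
\psi\colon\widehat X^\circ\to Z,\qquad(x_i)_i\mapsto(g^{-1}x_i)_i.
\]
It is the pull-back of the Lang map $g\mapsto g^{-1}F(g)$ of $U^-$ along $z_r$. Hence it is a $P$-torsor, and it is compatible with the divisors $D_i$.

Let $\nu_i$ be a parametrization of the root subgroup of $-\alpha_{s_i}$. The standard chart $z_i=\nu_1(t_1)\cdots\nu_i(t_i)B$ of the Bott--Samelson variety is an open subset $\mathbb A^r\subseteq Z$, on which $D_i$ is given by $t_i=0$. Thus $V=\psi^{-1}(\Gm^r)$ is a dense open subset of $X$, and a $P$-torsor over $\Gm^r$.

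\begin{prop}\label{prop:St}
Under the isomorphism of Lemma \ref{lm:canonical}, restriction of sections from $\cB$ gives an isomorphism of $G^F$-modules
\[
M^\vee=H^0(\cB,\cL(\lambda))\ \xrightarrow{\ \sim\ }\ \Lambda(X)\otimes_{\bF_p}k\ \subseteq\ H^0(X,\omega_X).
\]
\end{prop}
\begin{proof}
Let $f\in M^\vee$ be a lowest weight vector. As a section of $\cL(\lambda)$, it is $U^-$-invariant and does not vanish on the big cell. Its image $\eta$ is therefore a $P$-invariant generator of $\omega_{\widehat X}(D)$ over $\widehat X^\circ$, and descends to a generator of $\omega_Z(D)$. On $\mathbb A^r$, any such generator is a constant multiple of $\eta_0$. After rescaling $f$, we thus have $C\eta=\eta$ on $V$, and hence on $X$.

The $G^F$-module $M^\vee$ is irreducible and $\eta\ne0$. So restriction is injective, and its image is spanned by the $G^F$-translates of $\eta$, which all lie in $\Lambda(X)$. Finally, Lemma \ref{lm:bound} gives $\dim\Lambda(X)\le|P|=\dim M$.
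\end{proof}

\subsection{Consequences}
By Proposition \ref{prop:St}, $e|_X$ is the morphism defined by the linear system $\Lambda(X)\otimes k$.

\begin{cor}\label{cor:linear}
Let $\varphi\colon X(w)\to X(w')$ be an isomorphism, where both triples are admissible. The transpose of $\varphi^*$ is a linear isomorphism $A_\varphi\colon M\to M'$ with $e'\circ\varphi=A_\varphi\circ e$. It is functorial in $\varphi$, and for $\varphi\in G^F$ it is the given action on $M$. In particular, $\varphi$ extends to an isomorphism $\overline X(w)\to\overline X(w')$, and $\Aut X(w)$ is finite.
\end{cor}
\begin{proof}
Only the last sentence needs an argument. The extension exists because $e$ and $e'$ are closed immersions of the flag varieties. As $e$ is injective, $\Aut X(w)$ acts faithfully on the finite set $\Lambda(X(w))$.
\end{proof}

\begin{rem}
If $\varphi$ is a dominant separable endomorphism of $X$, then $\varphi^*$ is injective on the finite set $\Lambda(X)$, so some power of it is the identity. Then $e\circ\varphi^n=e$ for some $n\ge1$, and $\varphi$ is an automorphism. This was known for Drinfeld half-spaces \cite[Cor.~6.5]{La} and for Coxeter varieties \cite[Thm.~C]{Mu}.
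\end{rem}

\section{Reconstruction of the finite group}\label{sec:group}

Throughout this section, $\varphi\colon X(w)\to X(w')$ is an isomorphism between the varieties of two admissible triples. Its extension to the closures is also denoted by $\varphi$.

\subsection{Strata and the building}
By a \emph{closed stratum} of $\overline X(w)$ we mean the closure of a connected component of $X(v)$, for some $v\le w$. If $v$ has support $J$, these closures are the sets $\overline X(v)\cap R$, where $R$ is an $F$-stable fiber of $\pi_J$. Each of them is a union of connected components of varieties $X(v')$ with $v'\le v$. The closed strata of dimension $0$ are the chambers, and the set of chambers lying on $\overline X(v)\cap R$ is the residue $R^F$.

\begin{lm}\label{lm:strata}
The map $\varphi$ sends closed strata to closed strata, and induces an isomorphism of buildings $\Delta\to\Delta'$.
\end{lm}
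\begin{proof}
Let $r=\ell(w)$. The closed strata of dimension $r-1$ are the irreducible components of $\overline X(w)\smallsetminus X(w)$. For $d\le r-2$, we claim that the closed strata of dimension $d$ are the $d$-dimensional irreducible components of the intersections $\Sigma_1\cap\Sigma_2$, where $\Sigma_1\ne\Sigma_2$ are closed strata of dimension $d+1$. The first assertion then follows by descending induction.

Such an intersection is a union of connected components of varieties $X(v')$, so its irreducible components are closed strata. Conversely, let $\Sigma$ be an irreducible component of $\overline X(v)$, with $v\le w$ and $\ell(v)=d$. The Bruhat order is graded, and its intervals of length two have four elements \cite[Thm.~2.2.6, Lem.~2.7.3]{BB}. So there are $v_1\ne v_2$ of length $d+1$ with $v<v_i\le w$. For $\Sigma_i$ we take an irreducible component of $\overline X(v_i)$ containing $\Sigma$. This proves the claim.

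As $w$ has full support, every $F$-stable $J\subseteq S$ is the support of some $v\le w$: in a reduced expression of $w$, keep one letter from each $F$-orbit in $J$. Hence the residues of $\Delta$ are exactly the sets of chambers lying on a closed stratum. So $\varphi$ induces a bijection on chambers which matches the residues.
\end{proof}

\subsection{The curves in the closure}
Let $\Sigma$ be a closed stratum of dimension one. It is the variety $\widehat X$ for an admissible triple $(L,F,s)$, where $s\in S$ and $L$ is the derived group of a Levi subgroup. In particular, it is a smooth connected projective curve.

\begin{lm}\label{lm:curve}
Let $\gamma$ be an automorphism of $\Sigma$ of finite order. If $\gamma$ fixes two points and acts trivially on the tangent line at one of them, then $\gamma=1$.
\end{lm}
\begin{proof}
The $p$-rank of $\Sigma$ is $\dim\Lambda(\Sigma)$. By Proposition \ref{prop:St} for $(L,F,s)$, an element of $\Lambda(\Sigma)$ is given by a linear form on the Steinberg module of $L$. As a section of $\omega_\Sigma(D)$ it vanishes along $D$, which is the set of all chambers of $L$. By Lemma \ref{lm:scalar} it is zero. Thus $\Sigma$ has $p$-rank $0$.

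The condition on the tangent line implies that the order of $\gamma$ is a power of $p$. If $\gamma\ne1$, we may assume that the order is $p$. Let $N$ be the number of fixed points, and $b$ the $p$-rank of $\Sigma/\langle\gamma\rangle$. The Deuring--Shafarevich formula \cite{Su} reads $-1=p(b-1)+N(p-1)$. This forces $N\le1$, a contradiction.
\end{proof}

\subsection{The unipotent subgroups}
By Corollary \ref{cor:linear} and Lemma \ref{lm:scalar}, an automorphism of $X(w)$ which fixes all chambers acts trivially on $\bP(M)$. Hence $\Aut X(w)$ acts faithfully on $\Delta$. For the same reason, an element of $G^F$ acting trivially on $X(w)$ acts trivially on $\cB$. So we may regard $\Gamma$ and the groups $U_c^F$ as subgroups of $\Aut X(w)$.

\begin{prop}\label{prop:U}
For a chamber $c$, let $N_c$ be the group of automorphisms of $X(w)$ which fix $c$, stabilize every one-dimensional closed stratum through $c$, and act trivially on its tangent line at $c$. Then $N_c=U_c^F$.
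\end{prop}
\begin{proof}
The group $U_c^F$ stabilizes each closed stratum through $c$, and a $p$-group acts trivially on a line. So $U_c^F\subseteq N_c$.

Let $\gamma\in N_c$, and choose a chamber $c^-$ opposite to $c$. By Lemma \ref{lm:strata}, $\gamma(c^-)$ is also opposite to $c$. After multiplying $\gamma$ by an element of $U_c^F$, we may assume that $\gamma(c^-)=c^-$. We have to show that $\gamma=1$.

Any panel containing $c$ is the set of chambers on some one-dimensional closed stratum $\Sigma$ through $c$, so it is stable under $\gamma$. It contains a unique chamber nearest to $c^-$. This chamber is different from $c$ and is fixed by $\gamma$. By Lemma \ref{lm:curve}, $\gamma$ is the identity on $\Sigma$.

Thus $\gamma$ fixes $c$, all chambers adjacent to $c$, and a chamber opposite to $c$. By Tits's rigidity theorem (\cite[4.1.1]{Ti}, \cite[Thm.~5.205]{AB}), such an automorphism of a thick spherical building is trivial. Hence $\gamma=1$.
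\end{proof}

\begin{cor}\label{cor:theta}
Conjugation by $\varphi$ is an isomorphism $\varphi_*\colon\Gamma\to\Gamma'$. It is induced by an isomorphism $\theta\colon\wt G\to\wt G'$ with $\theta\wt F=\wt F'\theta$.
\end{cor}
\begin{proof}
By Lemma \ref{lm:strata} we have $\varphi N_c\varphi^{-1}=N_{\varphi(c)}$. The groups $N_c=U_c^F$ generate $\Gamma$, which proves the first claim.

The group $\Gamma$ is a product of groups $\Gamma_i$, one for each irreducible factor $\Delta_i$ of $\Delta$. Here $\Gamma_i$ consists of the elements acting trivially on all other factors. The isomorphism $\Delta\to\Delta'$ matches the irreducible factors, so $\varphi_*$ respects these product decompositions. To construct $\theta$, we may therefore assume that $F$ and $F'$ permute the simple factors transitively.

Let $H$ be one of the $d$ simple factors of $G$, let $E=F^d|_H$, and let $m$ be the height of $E$. Then $E$ identifies $H^{[j+m]}$ with $H^{[j]}$ for all $j\ge0$. We have $\wt G=\prod_{j\in\mathbb Z/m}H^{[j]}$, and $\wt G^{\wt F}$ consists of the tuples $(h^{[j]})_j$ with $h\in H^E$. In particular $\Gamma=\Gamma(H,E)$. Define $H',E',m'$ in the same way.

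By Theorem \ref{thm:GLS}, $\varphi_*$ is induced by an isogeny $\zeta\colon H\to H'$ with $\zeta E=E'\zeta$. Comparing heights gives $m=m'$. If $\zeta$ has height $a$, it induces isomorphisms $H^{[a+j]}\cong H'^{[j]}$ for all $j\ge0$. They commute with the elementary isogenies. Since $\zeta E=E'\zeta$, they depend only on $j$ modulo $m$. Their product $\theta$ satisfies $\theta\wt F=\wt F'\theta$, and for $h\in H^E$ it sends $(h^{[j]})_j$ to $(\zeta(h)^{[j]})_j$.
\end{proof}

\section{Determination of the isomorphisms}\label{sec:proof}

\subsection{Separating Weyl group elements}
The next lemma is the disjointness statement in the Lusztig--B\'edard partition of a partial flag variety, cf.\ \cite{He}. We give a direct proof, valid for any Steinberg endomorphism.

\begin{lm}\label{lm:disjoint}
Let $I\subseteq S$ and $u_1,u_2\in{}^IW$. If $\pi_I(X(u_1))$ meets $\pi_I(X(u_2))$, then $u_1=u_2$.
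\end{lm}
\begin{proof}
We may assume that $\ell(u_1)\le\ell(u_2)$. Choose $x_i\in X(u_i)$ with $z=\pos(x_1,x_2)\in W_I$. As $u_2\in{}^IW$, we have $\pos(x_1,Fx_2)=zu_2$, and this has length $\ell(z)+\ell(u_2)$. On the other hand, $\pos(x_1,Fx_1)=u_1$ and $\pos(Fx_1,Fx_2)=F(z)$. By \eqref{eq:triangle}, we get $\ell(u_1)=\ell(u_2)$ and $zu_2=u_1F(z)$, with lengths adding. In particular $u_1\le zu_2$. The projection $W\to{}^IW$ preserves the Bruhat order \cite[Prop.~2.5.1]{BB}. So $u_1\le u_2$, and hence $u_1=u_2$.
\end{proof}

\subsection{The varieties $X(w)$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:unfold} we identify $M$ with $\wt M$, and $M'$ with $\wt M'$. Any isomorphism $\theta\colon\wt G\to\wt G'$ with $\theta\wt F=\wt F'\theta$ preserves the numbers $q_s$. Hence it maps $I$ to $I'$ and matches the highest weights of $M$ and $M'$. So there is a linear isomorphism $A_\theta\colon M\to M'$ with
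\[
A_\theta\circ g=\theta(g)\circ A_\theta\quad(g\in\wt G),\qquad\wt e\,'\circ\theta=A_\theta\circ\wt e.
\]

For surjectivity, let $\varphi\colon X(w)\to X(w')$ be an isomorphism, and take $\theta$ as in Corollary \ref{cor:theta}. Both $A_\varphi$ and $A_\theta$ intertwine the actions of $\Gamma$ and $\Gamma'$ along $\varphi_*$. As $M$ is an irreducible $\Gamma$-module, they are proportional. Thus, for $x\in X(w)$,
\begin{equation}\label{eq:compare}
\wt e\,'(\sigma'\varphi(x))=A_\varphi(e(x))=A_\theta(e(x))=\wt e\,'(\theta\sigma(x)).
\end{equation}
So the points $\sigma'\varphi(x)\in X(u')$ and $\theta\sigma(x)\in X(\theta(u))$ lie in the same fiber of $\pi_{I'}$. By \eqref{eq:u}, both $u'$ and $\theta(u)$ belong to ${}^{I'}\wt W'$. Lemma \ref{lm:disjoint} gives $\theta(u)=u'$, so $\theta$ is an isomorphism of triples. Since $\wt e\,'$ is injective on $X(u')$, equation \eqref{eq:compare} now shows that $\sigma'\varphi=\theta\sigma$.

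For injectivity, let $\theta\in\Aut(\wt G,\wt F,u)$ act trivially on $X(u)$. Then $A_\theta$ fixes $e(\overline X(w))$ pointwise, so it is a scalar by Lemma \ref{lm:scalar}. Hence $g$ and $\theta(g)$ act in the same way on $M$, for all $g\in\wt G$. Every simple factor of $\wt G$ has a simple reflection with $q_s=p$, and so acts non-trivially on $M$. Thus $g^{-1}\theta(g)$ is always central. As $\wt G$ is connected and has finite center, $\theta=1$.
\end{proof}

\subsection{The coverings}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Write $X=X(w)$ and $Y=Y(\dot w)$. We first check that $Y$ is connected. The abelian group $T^{wF}$ is transitive on the set of connected components, because $X$ is connected. Hence the commuting action of $G^F$ on this set factors through a quotient of $T^{wF}$. As $G^F$ is generated by $p$-groups, it acts trivially. But it also acts transitively, since the Lang map is a $G^F$-torsor and $U\dot wU$ is connected. So $Y$ is connected.

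Let $V\subseteq X$ and $P$ be as in Section \ref{ss:quotient}, and let $Y_V$ be the preimage of $V$ in $Y$. Then $P$ acts freely on $Y_V$, and $P\backslash Y_V$ is a connected $T^{wF}$-torsor over $\Gm^r$. By Kummer theory, it is itself isomorphic to $\Gm^r$. Lemma \ref{lm:bound} and Proposition \ref{prop:St} give $\dim\Lambda(Y)\le|P|=\dim\Lambda(X)$. Therefore the pull-back $\Lambda(X)\to\Lambda(Y)$ is bijective.

It follows that the morphism defined by $\Lambda(Y)\otimes k$ is the composition $Y\to X\hookrightarrow\bP(M)$. An isomorphism $Y(\dot w)\to Y(\dot w')$ thus induces a projective isomorphism which maps $X(w)$ onto $X(w')$, compatibly with the covering maps. The automorphisms of $Y$ over $X$ form the group $T^{wF}$, because $Y$ is connected.

Finally, by Theorem \ref{thm:main} any isomorphism $X(w)\to X(w')$ has the form $\sigma'^{-1}\theta\sigma$. The maps $\sigma$ and $\sigma'$ lift by Proposition \ref{prop:unfold}. Elements of $G^F$ also lift. After composing $\theta$ with one of them, we may assume that it matches the chosen rational Borel subgroups and maximal tori. Then $\theta$ maps $Y(\dot u)$ isomorphically onto $Y(\theta(\dot u))\cong Y(\dot u')$.
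\end{proof}

\end{document}
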